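\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\score}{\mathrm{score}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Perfect Representation and the Approximability\\ of the Monroe Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Monroe rule elects $k$ out of $m$ candidates and divides the voters equally among them, so as to maximize the total Borda score that voters give to their representatives. Skowron, Faliszewski and Slinko gave a $0.715$-approximation algorithm for this rule, and a polynomial-time approximation scheme for its variant without the equal division. Whether the Monroe rule itself has such a scheme has remained open. We show that it does not, unless P\,=\,NP. In fact, for every fixed rational $\kappa=k/m$ in $(0,1)$, the best ratio achievable in polynomial time is $1-\Theta(\min\{\kappa,1-\kappa\})$. As $\kappa\to0$ it is $1-(\frac12-o(1))\kappa$, so the Greedy Monroe rule is optimal to first order. Our proofs hide a committee that provides \emph{perfect representation} in an almost unanimous profile. On the positive side, we round a fractional solution to obtain a randomized $\frac45$-approximation algorithm for all committee sizes.
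\end{abstract}

\section{Introduction}

A committee is often meant to stand in for an electorate: each voter should have a representative whom she likes, and each member should speak for the same number of voters. Monroe~\cite{monroe} turned these two requirements into a voting rule for ranked ballots. His rule selects $k$ candidates and assigns $n/k$ of the $n$ voters to each of them, maximizing the total Borda score of the assigned candidates. Dropping the second requirement gives the rule of Chamberlin and Courant~\cite{cc}.

Both rules are NP-hard to compute~\cite{prz,lb,sfs}, so it is natural to ask how well they can be approximated. Skowron, Faliszewski and Slinko~\cite{sfs} gave a polynomial-time approximation scheme (PTAS) for the Chamberlin--Courant rule. For the Monroe rule they introduced the Greedy Monroe algorithm, whose ratio is essentially $1-\frac{k}{2m}$. Combining it with random sampling, they obtained a ratio of about $0.715$ for all $k$. Their work leaves open whether the Monroe rule has a PTAS. To the best of our knowledge this question has not been settled, and $0.715$ is the best published guarantee.

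The question is related to an idea of S\'anchez-Fern\'andez et al.~\cite{pjr}, who studied axioms for approval ballots. They say that a committee provides \emph{perfect representation (PR)} if the voters can be split equally among its members so that everyone approves her representative. They connect PR to exact covers, and its fractional version to network flows. They do not study Borda scores or approximation ratios, but we state our hardness results in terms of PR, and Lemma~\ref{lem:flow} is a weighted form of their flow argument.

\subsection*{Our Contribution}

Let $\kappa=k/m$. We first show that a PR committee can be hidden so well that finding even a small part of it is hard (Section~\ref{sec:pr}). We then embed such a committee in a ranked profile (Section~\ref{sec:hard}). For small $\kappa$, it is NP-hard to distinguish elections where every voter can get one of her $O(1)$ favorite candidates from elections where the average voter must settle for position $(\frac12-\varepsilon)k$. This rules out a PTAS and matches the guarantee of Greedy Monroe. A second embedding determines, up to a constant factor, how much is necessarily lost for every $\kappa\in(0,1)$.

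We then give a randomized polynomial-time algorithm with expected ratio $\frac45$ (Section~\ref{sec:alg}). It fills a $\kappa$ fraction of the seats by rounding a fractional solution and fills the other seats greedily. We close with the questions that remain (Section~\ref{sec:disc}).

\subsection*{Related Work}

For approval utilities, the Monroe rule was shown to be NP-hard by a reduction from exact cover~\cite{prz}. The same reduction shows that it is NP-hard to decide whether PR is achievable~\cite{pjr}. Borda scores behave differently, since a voter who misses her favorite candidates still has many that are almost as good. This is why the Chamberlin--Courant rule has a PTAS; Munagala, Shen and Wang~\cite{msw} give a finer analysis of that rule.

The version of the Monroe rule that minimizes total misrepresentation has no constant-factor approximation~\cite{sfs}. That result does not exclude a PTAS for the Borda score, which requires a gap of $\Omega(m)$ positions for the average voter. In the other direction, the score of a partial Monroe assignment is submodular~\cite{sfs}. Hence one can combine Greedy Monroe with the continuous greedy algorithm of Feldman, Naor and Schwartz~\cite{fns} to approach the ratio $\frac34$. Our algorithm improves on this as well.

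We use several known techniques. The gadget in Section~\ref{sec:pr} is a version of the partition systems of Feige~\cite{feige}, and closely related hardness results for set packing are due to Hazan, Safra and Schwartz~\cite{hss}. Padding rankings with dummy candidates is a standard device, used also in~\cite{sfs}. Our rounding uses fair contention resolution~\cite{fv} with the exponential attenuation of Lee and Singla~\cite{ls}.

\section{Preliminaries}\label{sec:prel}

An \emph{election} consists of a set $N$ of $n$ voters, a set $C$ of $m\ge2$ candidates, a ranking of $C$ for each voter, and a committee size $k\le m$. We assume throughout that $k$ divides $n$, and write
\[
s=n/k,\qquad \kappa=k/m,\qquad H_t=1+\tfrac12+\dots+\tfrac1t .
\]
Let $\pos_i(c)\in\{1,\dots,m\}$ be the position of $c$ in the ranking of voter $i$. Her \emph{loss} from $c$ and her normalized \emph{Borda score} for $c$ are
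\[
\ell_i(c)=\frac{\pos_i(c)-1}{m-1},\qquad b_i(c)=1-\ell_i(c).
\]

\smallskip\noindent\textbf{The Monroe rule\ }
A \emph{committee} is a set $W$ of $k$ candidates. A mapping $\pi:N\to W$ is \emph{valid} if it sends exactly $s$ voters to each member of $W$. We let $\score(W)$ be the maximum of $\frac1n\sum_i b_i(\pi(i))$ over valid mappings. The rule selects a committee of maximum score, and we denote this score by $\OPT$. An algorithm has \emph{ratio} $\alpha$ if it always outputs a committee of score at least $\alpha\cdot\OPT$.

\smallskip\noindent\textbf{The Greedy Monroe rule\ }
In each of $k$ rounds, this rule picks an unused candidate and $s$ unassigned voters whose total score for that candidate is largest, and assigns these voters to it.

\smallskip

We apply the notion of perfect representation from~\cite{pjr} to the tops of the rankings.

\begin{definition}
\textbf{Top-$f$ perfect representation} An election admits \emph{top-$f$ PR} if there are a committee $W$ and a valid mapping $\pi:N\to W$ with $\pos_i(\pi(i))\le f$ for all $i\in N$.
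\end{definition}

Such an election has $\OPT\ge1-\frac{f-1}{m-1}$.

A \emph{fractional assignment} is a nonnegative matrix $(a_{ic})_{i\in N,c\in C}$ with row sums at most $1$ and column sums at most $s$. Its \emph{value} is $\sum_{i,c}a_{ic}b_i(c)$. The next lemma is the flow argument that relates PR to fractional PR in~\cite{pjr}, with weights added.

\begin{lemma}\label{lem:flow}
If a fractional assignment is supported on a committee $W$, then its value is at most $n\cdot\score(W)$. Moreover, $\score(W)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Since $n=ks$, the total slack of the rows equals the total slack of the columns in $W$. We can therefore increase entries until all rows sum to $1$ and all columns in $W$ sum to $s$, and this does not decrease the value. Such matrices are the feasible flows of a transportation problem with integer supplies and demands. That problem has an integral optimum, which is a valid mapping and can be found in polynomial time. \end{proof}

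Spreading each voter evenly over the $k$ candidates with the largest total score shows that $\OPT\ge\frac12$. We also need two simple guarantees. The first is from~\cite{sfs}; we include the proof for completeness.

\begin{proposition}\label{prop:simple}
(a) Greedy Monroe outputs a committee of score at least $1-\frac\kappa2-\frac{H_k}k$. (b) There is a polynomial-time algorithm with ratio $\kappa$.
\end{proposition}
\begin{proof}
(a) Suppose that $j$ candidates have been chosen, and let $L=\lceil\frac{m-j}{k-j}\rceil$. Each of the $(k-j)s$ unassigned voters has at least $L$ unused candidates in her top $j+L$ positions. Hence some unused candidate is in these positions for at least $L(k-j)s/(m-j)\ge s$ of them. The average loss in this round is thus at most $\frac{j+L-1}{m-1}\le\frac j{m-1}+\frac1{k-j}$. Averaging over $j=0,\dots,k-1$ gives $\frac{k-1}{2(m-1)}+\frac{H_k}k\le\frac\kappa2+\frac{H_k}{k}$.

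(b) Compute a fractional assignment of maximum value on all of $C$. Its value is at least $n\cdot\OPT$. Keep the $k$ columns that contribute most, and apply Lemma~\ref{lem:flow}.
\end{proof}

\begin{example}\label{ex:unanimous}
If all voters have the same ranking, the best committee consists of the top $k$ candidates, and the average voter gets position $\frac{k+1}2$. Thus the term $\frac\kappa2$ in Proposition~\ref{prop:simple}(a) is needed as a bound on the score. However, Greedy Monroe is optimal on this election, so the example says nothing about approximation ratios.
\end{example}

\section{Hiding Perfect Representation}\label{sec:pr}

We will modify Example~\ref{ex:unanimous} so that a much better committee may exist but is hard to find. For this we need a gap version of the link between PR and exact covers.

A \emph{Label Cover} instance consists of a bipartite graph $(V,V',E)$, alphabets $\Sigma$ and $\Sigma'$, and a map $p_{vw}:\Sigma\to\Sigma'$ for each edge $vw$, where $v\in V$ and $w\in V'$. A labeling $\sigma$ satisfies $vw$ if $p_{vw}(\sigma(v))=\sigma(w)$. We use the following consequence of the PCP theorem~\cite{almss} and parallel repetition~\cite{raz}, in the regular form given by Feige~\cite{feige}.

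\begin{quote}
For every $\delta>0$ there are constants $d,d',|\Sigma|,|\Sigma'|\ge2$ with the following property. Given an instance in which all vertices of $V$ have degree $d$ and all vertices of $V'$ have degree $d'$, it is NP-hard to distinguish the case where some labeling satisfies all edges from the case where every labeling satisfies at most a $\delta$ fraction of them.
\end{quote}

\begin{lemma}\label{lem:pack}
For every $\delta>0$ there are integers $s,D,f\ge2$ with the following property. Consider a ground set $U$ of size $sq$ and a list $\mathcal S$ of $Dq$ subsets of $U$, each of size $s$, such that each element lies in at most $f$ sets. It is NP-hard to distinguish between the following cases:
\begin{itemize}
\item[(yes)] some $q$ sets in $\mathcal S$ partition $U$;
\item[(no)] every collection of pairwise disjoint sets in $\mathcal S$ has at most $\delta q$ members.
\end{itemize}
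\end{lemma}
\begin{proof}
Take a Label Cover instance as above and write $\Gamma(\cdot)$ for neighborhoods. For $w\in V'$, let $U_w$ be the set of all functions $\xi:\Sigma'\to\Gamma(w)$, and let $U$ be the disjoint union of the sets $U_w$. For $v\in V$ and $\tau\in\Sigma$, put
\[
S_{v,\tau}=\bigcup_{w\in\Gamma(v)}\{\xi\in U_w:\ \xi(p_{vw}(\tau))=v\}.
\]
Let $q=|V|$ and $D=|\Sigma|$. Each set has size $s=d\,(d')^{|\Sigma'|-1}$. Since $d|V|=d'|V'|$, we have $|U|=sq$. Each element lies in at most $f=d'D$ sets.

If $\sigma$ satisfies all edges, then the sets $S_{v,\sigma(v)}$ partition $U$: an element $\xi\in U_w$ belongs to $S_{v,\sigma(v)}$ exactly when $v=\xi(\sigma(w))$.

Now consider a collection of $j$ pairwise disjoint sets. Suppose that $S_{v,\tau}$ and $S_{v',\tau'}$ are distinct members, and that $w\in\Gamma(v)\cap\Gamma(v')$. If $p_{vw}(\tau)\ne p_{v'w}(\tau')$, then some $\xi\in U_w$ sends these two labels to $v$ and $v'$, respectively, and so lies in both sets. Hence $p_{vw}(\tau)=p_{v'w}(\tau')$. Then $v\neq v'$, as otherwise the two sets would have the same nonempty intersection with $U_w$.

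Thus the collection labels $j$ distinct vertices of $V$, and these labels agree on all common neighbors. They extend to a labeling that satisfies all $dj$ edges at these vertices, which is a $j/q$ fraction of $E$. In the no-case this gives $j\le\delta q$.
\end{proof}

Taking disjoint copies preserves both cases. We may therefore assume that $q$ is larger than any given constant and divisible by any given integer.

\section{Limits of Approximation}\label{sec:hard}

In our first construction the voters agree on everything except a few candidates at the very top. An algorithm that cannot find the hidden partition can do little better than to elect the consensus candidates, as in Example~\ref{ex:unanimous}.

\begin{theorem}\label{thm:small}
For every $\varepsilon\in(0,\frac12)$ there are constants $\kappa_0>0$ and $f$ such that the following holds for each rational $\kappa\in(0,\kappa_0]$. Given an election with $k=\kappa m$, it is NP-hard to distinguish between the following cases:
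\begin{itemize}
\item[(yes)] the election admits top-$f$ PR;
\item[(no)] for every committee and every valid mapping $\pi$ we have $\frac1n\sum_i\pos_i(\pi(i))\ge(\frac12-\varepsilon)k$.
\end{itemize}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:pack} with $\delta=\varepsilon$, and let $\kappa_0=1/(D+s)$. We may assume that $m=q/\kappa$ is an integer. The voters are the elements of $U$, and $k=q$, so $n/k=s$. The candidates are the $Dq$ sets together with $m-Dq$ \emph{dummies}. Note that $m-Dq\ge sq=n$. Each voter ranks the sets that contain her first, then the dummies in an order common to all voters, and then the other sets.

In the yes-case, the partition gives top-$f$ PR.

In the no-case, consider a committee with $j$ sets and $q-j$ dummies, and a valid mapping $\pi$. The $t$-th elected dummy in the common order has position at least $t$ in every ranking. So the positions of the voters assigned to dummies sum to at least $s(q-j)^2/2$.

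Call an elected set \emph{pure} if the voters assigned to it are exactly its elements. Pure sets are pairwise disjoint, so there are at most $\delta q$ of them. Every other elected set is assigned a voter who does not belong to it. She ranks it below all dummies, and hence in a position greater than $n$. Writing $t^+=\max\{t,0\}$, we obtain
\[
\frac1n\sum_i\pos_i(\pi(i))\ \ge\ \frac{(q-j)^2}{2q}+(j-\delta q)^+ .
\]
If $j\le\delta q$, the right-hand side is at least $(1-\delta)^2q/2$. If $j>\delta q$, the same bound follows from
\[
(q-j)^2=\big((1-\delta)q-(j-\delta q)\big)^2\ge(1-\delta)^2q^2-2q(j-\delta q).
\]
Finally, $(1-\delta)^2q/2\ge(\frac12-\varepsilon)k$.
\end{proof}

When the committee contains a large fraction of the candidates, there is no room for so many dummies. Instead, we separate the good positions from the bad ones by candidates who have voters of their own.

\begin{theorem}\label{thm:all}
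There are absolute constants $c_0>0$ and $f$ such that the following holds for each rational $\kappa\in(0,1)$. Given an election with $k=\kappa m$, it is NP-hard to distinguish the case where it admits top-$f$ PR from the case where $\OPT\le1-c_0\min\{\kappa,1-\kappa\}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:pack} with $\delta=\frac12$. Write $\kappa=a/b$ with positive integers $a,b$, and assume that $q\ge b$. Let
\[
\mu=\max\Big\{\frac2a,\frac D{b-a}\Big\},\qquad M=\lceil\mu q\rceil,\qquad k=aM,\qquad m=bM .
\]
Then $k\ge2q$ and $m-k\ge Dq$. Also $M\le2\mu q$, so
\begin{equation}\label{eq:q}
\frac qm\ge\frac1{2\mu b}\ge\frac{\min\{\kappa,1-\kappa\}}{2D}.
\end{equation}

The candidates are the $Dq$ sets, $p=k-q\ge k/2$ \emph{anchors}, and $m-p-Dq\ge0$ dummies. There is a voter for each element of $U$. She ranks the sets that contain her first, then the anchors, and then the rest. Each anchor also has $s$ loyal voters. They rank this anchor first, then the other anchors, and then the rest. Thus $n=sq+sp=sk$.

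In the yes-case, the partition together with all anchors gives top-$f$ PR.

In the no-case, every committee has at least $k-p=q$ members that are not anchors. Under any valid mapping, at most $q/2$ of them are pure sets, in the sense of the previous proof. Each of the others is assigned a voter who ranks it below all $p$ anchors, and whose loss is therefore at least $p/m$. The average loss is at least
\[
\frac1{sk}\cdot\frac q2\cdot\frac pm\ge\frac q{4sm}.
\]
By~\eqref{eq:q}, the claim holds with $c_0=1/(8sD)$.
\end{proof}

For rational $\kappa\in(0,1)$, let $\rho(\kappa)$ be the supremum of the ratios of deterministic polynomial-time algorithms on elections with $k=\kappa m$.

\begin{corollary}\label{cor:main}
Assume that P\,$\neq$\,NP. Then the Monroe rule has no PTAS. More precisely, for every rational $\kappa\in(0,1)$,
\[
c_0\min\{\kappa,1-\kappa\}\ \le\ 1-\rho(\kappa)\ \le\ \min\{\kappa/2,\,1-\kappa\},
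\]
and
\[
\lim_{\kappa\to0}\frac{1-\rho(\kappa)}{\kappa}=\frac12 .
\]
\end{corollary}
\begin{proof}
The upper bounds on $1-\rho(\kappa)$ follow from Proposition~\ref{prop:simple}. The term $H_k/k$ can be made arbitrarily small, because for bounded $k$ we can try all committees.

For the lower bounds, recall that $m$ can be taken arbitrarily large in both reductions. The yes-instances then have $\OPT\ge1-o(1)$. The no-instances of Theorem~\ref{thm:all} have $\OPT\le1-c_0\min\{\kappa,1-\kappa\}$, and those of Theorem~\ref{thm:small} have $\OPT\le1-(\frac12-\varepsilon)\kappa+o(1)$. An algorithm whose ratio exceeds the relevant threshold by a constant would distinguish the two cases, as scores are computable by Lemma~\ref{lem:flow}.
\end{proof}

\begin{remark}
The same limits apply to the expected ratio of randomized algorithms, unless NP\,=\,RP. Indeed, an algorithm that beats the threshold in expectation exceeds it with constant probability on yes-instances, and never on no-instances.
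\end{remark}

\section{A $\frac45$-Approximation}\label{sec:alg}

Proposition~\ref{prop:simple} performs well when $\kappa$ is close to $0$ or to $1$. For intermediate values we proceed in two stages. The first stage elects a random part of a fractional solution and leaves some of its capacity vacant. The second stage chooses the remaining members greedily.

The analysis rests on a tradeoff. A voter who dislikes the candidates from the first stage is a poor fit for their vacancies, but her favorite candidates are still available in the second stage. A voter who likes them is a good fit for the vacancies.

\subsection{Greedy Monroe with Weights}

To use this tradeoff, we need a greedy procedure whose guarantee depends on what remains available to each individual voter.

\begin{lemma}\label{lem:greedy}
Let $C'\subseteq C$ and $1\le r\le|C'|$, and let $g_i\in[0,1]$, $i\in N$, be rational weights with $\sum_ig_i=rs$. Let $\Lambda_i$ be the sum of the $r$ smallest losses $\ell_i(c)$ with $c\in C'$. In polynomial time we can find $r$ candidates in $C'$ and a fractional assignment $h$ to them, with row sums $g_i$ and column sums $s$, such that
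\[
\sum_{i,c}h_{ic}\ell_i(c)\le\sum_i\frac{g_i}r\Lambda_i+3s\sqrt m\,H_m .
\]
\end{lemma}
\begin{proof}
Let $L=\lceil\sqrt m\rceil\le m$. Let $\gamma_i(j)$ be the $(j+L-1)$-th smallest loss of $i$ in $C'$, or $1$ if $j+L-1>|C'|$. Then $\gamma_i$ is nondecreasing, and $\sum_{j=1}^r\gamma_i(j)\le\Lambda_i+L$. Let $A_i(j)$ be the average of $\gamma_i(j),\dots,\gamma_i(r)$, and put $A_i(r+1)=1$.

We fill one seat per round. Consider round $j$, in which $t=r-j+1$ seats remain. Write $\bar g_i$ for the remaining weights, which sum to $ts$, and set
\[
\Phi_j=\sum_i\bar g_iA_i(j),\qquad \eta=\frac m{Lt},\qquad w_i=\gamma_i(j)-A_i(j+1)\in[-1,0].
\]
Since $A_i(j)=A_i(j+1)+w_i/t$, we have
\begin{equation}\label{eq:phi}
\Phi_j=\sum_i\bar g_iA_i(j+1)+\bar w,\qquad\text{where }\bar w=\frac1t\sum_i\bar g_iw_i .
\end{equation}
We will choose an unused candidate and a column $(h_i)_{i\in N}$ with $0\le h_i\le\bar g_i$ and $\sum_ih_i=s$ such that
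\begin{equation}\label{eq:step}
(\text{loss in round }j)+\Phi_{j+1}\le\Phi_j+s\eta .
\end{equation}

Suppose first that $\eta\ge1$. Take any unused candidate and a column that minimizes $\sum_ih_iw_i$. Comparison with the column $\bar g/t$ shows that $\sum_ih_iw_i\le\bar w$. As $A_i(j+1)\ge-w_i$, it follows that $\sum_ih_iA_i(j+1)\ge-\bar w$, and so $\Phi_{j+1}\le\Phi_j$ by~\eqref{eq:phi}. The loss is at most $s\le s\eta$, which proves~\eqref{eq:step}.

Now suppose that $\eta<1$. Let $T_i$ consist of the $L$ unused candidates in $C'$ that $i$ likes best, or of all unused candidates in $C'$ if there are fewer than $L$. These sets have a common size $L'$, and $\ell_i(c)\le\gamma_i(j)$ for all $c\in T_i$. Put $\deg(c)=\sum_{i:c\in T_i}\bar g_i$. Draw $c$ with probability $\deg(c)/(L'ts)$, and let $h^c_i=s\bar g_i/\deg(c)$ if $c\in T_i$ and $h^c_i=0$ otherwise. Then
\[
\E[h_i^c]=\bar g_i/t,\qquad\text{and hence}\qquad\E\Big[\sum_ih^c_iw_i\Big]=\bar w .
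\]
The column $h^c$ is feasible whenever $\deg(c)\ge s$. The probability that $\deg(c)<s$ is at most the number of unused candidates in $C'$ divided by $L't$, which is at most $\eta$. Moreover, $\sum_ih_i^cw_i$ always lies in $[-s,0]$. Therefore some feasible $h^c$ satisfies $\sum_ih_i^cw_i\le\bar w+s\eta$.

We choose an unused candidate $c$ and a feasible column supported on $\{i:c\in T_i\}$ so as to minimize $\sum_ih_iw_i$. Then
\[
(\text{loss in round }j)+\Phi_{j+1}\le\sum_i\bar g_iA_i(j+1)+\sum_ih_iw_i\le\Phi_j+s\eta .
\]

In both cases an optimal column is found by taking voters in increasing order of $w_i$, so the common denominator of the weights does not grow. Summing~\eqref{eq:step} over all rounds bounds the total loss by
\[
\Phi_1+s\frac mLH_r\le\sum_i\frac{g_i}r\Lambda_i+sL+s\frac mLH_r ,
\]
and the lemma follows.
\end{proof}

\subsection{Rounding a Fractional Solution}

We let both the committee and the assignment be fractional:
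\begin{align*}
\text{maximize}\quad&\sum_{i,c}x_{ic}b_i(c)\\
\text{subject to}\quad&\sum_cx_{ic}=1\ \ (i\in N),\qquad\sum_ix_{ic}=sy_c\ \ (c\in C),\\
&\sum_cy_c=k,\qquad0\le x_{ic}\le y_c\le1 .
\end{align*}
The optimal value is at least $n\cdot\OPT$. Define
\[
\varphi=\kappa-1+e^{-\kappa}\in[0,\kappa^2/2],\qquad\lambda(\kappa)=\frac{\kappa(3-\kappa)e^{-\kappa}}4 .
\]

\begin{theorem}\label{thm:round}
There is a randomized polynomial-time algorithm that, for $\kappa\in[\frac14,\frac78]$, outputs a committee $W$ with
\[
\E[\score(W)]\ge(1-\lambda(\kappa))\cdot\OPT-O\big(H_m/\sqrt m\big).
\]
The hidden constant is absolute.
\end{theorem}
\begin{proof}
Let $(x,y)$ be an optimal solution of the linear program.

\smallskip\noindent\emph{First stage.} Let $B_c$, $c\in C$, be independent bits with $\Pr[B_c=1]=\kappa y_c$, and let $W_1=\{c:B_c=1\}$. Put
\[
z_{ic}=x_{ic}/y_c,\qquad p_{ic}=\kappa x_{ic},\qquad F_{ic}(u)=\int_0^ue^{-p_{ic}u'}\,du',
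\]
where $z_{ic}=0$ if $y_c=0$. We assign to $c$ the following fraction of voter $i$:
\[
a_{ic}=B_cz_{ic}\int_0^1e^{-p_{ic}u}\prod_{c'\ne c}\big(1-B_{c'}z_{ic'}F_{ic'}(u)\big)\,du .
\]
All factors in the product lie in $[0,1]$, so $0\le a_{ic}\le B_cz_{ic}$. Since $\sum_iz_{ic}\le s$, the \emph{vacancy} $e_c=sB_c-\sum_ia_{ic}$ is nonnegative. By the product rule, the unassigned part of voter $i$ is
\begin{equation}\label{eq:d}
d_i=1-\sum_ca_{ic}=\prod_c\big(1-B_cz_{ic}F_{ic}(1)\big)\in[0,1].
\end{equation}
We have $\E[1-B_cz_{ic}F_{ic}(u)]=e^{-p_{ic}u}$ and $\sum_cp_{ic}=\kappa$. By independence,
\begin{equation}\label{eq:means}
\E[a_{ic}]=(1-e^{-\kappa})x_{ic},\qquad\E[d_i]=e^{-\kappa},\qquad\E[e_c]=\varphi sy_c .
\end{equation}

\smallskip\noindent\emph{Second stage.} Let $G$ be the event that $|W_1|\le\frac{15}{16}k$. The mean of $|W_1|$ is $\kappa k\le\frac78k$ and its variance is at most $k$. So $G$ fails with probability at most $256/k$, by Chebyshev's inequality. If it fails, we output any committee.

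Otherwise, let $r=k-|W_1|$ and
\[
\Delta=\sum_id_i=rs+\sum_ce_c\ge n/16 .
\]
Apply Lemma~\ref{lem:greedy} with $C'=C\setminus W_1$ and $g_i=d_irs/\Delta$. The output $W$ consists of $W_1$ and the $r$ candidates found.

To bound its score, take $a$, add the assignment from the lemma, and fill the vacancies by sending a further fraction $d_ie_c/\Delta$ of voter $i$ to each $c\in W_1$. All rows now sum to $1$ and all columns in $W$ sum to $s$. Let $\Lambda_i$ be as in the lemma, and set
\[
X_i=s\Lambda_i+\sum_ce_c\ell_i(c).
\]
By Lemma~\ref{lem:flow}, on the event $G$ we have
\begin{equation}\label{eq:value}
n\cdot\score(W)\ge\sum_{i,c}a_{ic}b_i(c)+\Delta-\sum_i\frac{d_i}\Delta X_i-3s\sqrt m\,H_m .
\end{equation}

\smallskip\noindent\emph{The mean of $X_i$.} Fix a voter $i$. For $u\in[0,1]$, let $P(u)=\{c:\ell_i(c)\le u\}$, and put
\[
v(u)=k-|P(u)|,\qquad Y(u)=\sum_{c\notin P(u)}y_c .
\]
Among her $r$ favorite candidates outside $W_1$, exactly $(r-|P(u)\setminus W_1|)^+$ have loss greater than $u$. Hence
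\begin{equation}\label{eq:Lambda}
\Lambda_i=\int_0^1\Big(v(u)-\sum_{c\notin P(u)}B_c\Big)^+du .
\end{equation}
We use this formula to define $\Lambda_i$, and thus $X_i$, also when $G$ fails. The sum in~\eqref{eq:Lambda} has mean $\kappa Y(u)$ and variance at most $m$. Also $\sum_cy_c\ell_i(c)=\int_0^1Y(u)\,du$. With~\eqref{eq:means}, this gives
\[
\frac{\E[X_i]}s\le\int_0^1\Big[\big(v(u)-\kappa Y(u)\big)^++\varphi Y(u)\Big]du+\sqrt m .
\]

Since $y_c\le1$ and $\sum_cy_c=k$, we have $v\le Y\le v+m-k$. As $\kappa-\varphi=1-e^{-\kappa}\ge0$, the integrand equals
\[
\max\{v-(1-e^{-\kappa})Y,\ \varphi Y\}\le\max\{e^{-\kappa}v,\ \varphi(v+m-k)\}.
\]
Further, $|P(u)|\ge um-1$, so $v(u)\le m(\kappa-u)+1$. The integral is therefore at most $mJ+1$, where
\[
J=\int_0^1\max\{e^{-\kappa}(\kappa-u),\ \varphi(1-u)\}\,du .
\]
Using $e^{-\kappa}=1-\kappa+\varphi$, the difference of the two terms in this maximum is $(1-\kappa)(\kappa-\varphi-u)$. Thus
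\[
J=\frac{\varphi+(1-\kappa)(\kappa-\varphi)^2}2=\frac{e^{-\kappa}\big(\kappa^2+(1-\kappa)\varphi\big)}2\le\kappa\lambda(\kappa),
\]
where the last step uses $\varphi\le\kappa^2/2$. Since $sm\kappa=n$, we conclude that
\[
\E[X_i]\le n\lambda(\kappa)+2s\sqrt m .
\]

\smallskip\noindent\emph{Concentration.} Change one bit $B_c$ from $0$ to $1$. By~\eqref{eq:Lambda}, $\Lambda_i$ changes by at most $1$, and clearly $e_c$ changes by at most $s$. For each voter $i'$, the entries $a_{i'c'}$ with $c'\ne c$ weakly decrease, while by~\eqref{eq:d} her row sum does not decrease. So these entries lose at most $z_{i'c}$ in total. Summing over $i'$, the other vacancies change by at most $s$ in total.

Hence $X_i$ changes by at most $3s$. The Efron--Stein inequality~\cite{blm} implies that a function of $m$ independent bits with this property has variance at most $m(3s)^2$. Therefore
\[
\E\big[(X_i-n\lambda(\kappa))^+\big]\le5s\sqrt m .
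\]

\smallskip\noindent\emph{Conclusion.} On $G$, the weights $d_i/\Delta$ sum to $1$ and are at most $16/n$. So
\[
\sum_i\frac{d_i}\Delta X_i\le n\lambda(\kappa)+\frac{16}n\sum_i(X_i-n\lambda(\kappa))^+ .
\]
We substitute this into~\eqref{eq:value} and take expectations. We always have $\sum_{i,c}a_{ic}b_i(c)+\sum_id_i\le n$, so the failure of $G$ costs at most $256n/k$. Using~\eqref{eq:means} and $s\le4n/m$, we obtain
\[
\E[\score(W)]\ge(1-e^{-\kappa})\OPT+e^{-\kappa}-\lambda(\kappa)-O(H_m/\sqrt m).
\]
Since $e^{-\kappa}\ge\lambda(\kappa)$ and $\OPT\le1$, the stated bound follows.

Finally, the algorithm needs the numbers $a_{ic}$ only through the weights $g_i$, which are given explicitly by~\eqref{eq:d}. We replace them by rational weights in $[0,1]$ with the same sum and with total error $O(n/m)$. This changes the bound on the score by $O(1/m)$.
\end{proof}

Combining the three algorithms gives a guarantee for every committee size.

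\begin{theorem}\label{thm:45}
There is a randomized polynomial-time algorithm that outputs a committee of expected score at least $\frac45\OPT$.
\end{theorem}
\begin{proof}
The derivative of $\lambda$ is $(3-5\kappa+\kappa^2)e^{-\kappa}/4$. So the maximum of $\lambda$ on $[0,1]$ is attained at $\kappa^*=(5-\sqrt{13})/2$, and equals
\[
\tfrac14(\sqrt{13}-2)e^{-\kappa^*}<0.1999 .
\]
Fix a sufficiently large absolute constant $k_0$. If $k\le k_0$, we try all committees. Otherwise there are three cases.
\begin{itemize}
\item If $\kappa<\frac14$, Greedy Monroe achieves score at least $\frac78-H_k/k\ge\frac45$.
\item If $\kappa>\frac78$, we use Proposition~\ref{prop:simple}(b).
\item If $\kappa\in[\frac14,\frac78]$, we use Theorem~\ref{thm:round}. Since $m>k_0$ and $\OPT\ge\frac12$, its error term is below $10^{-4}\cdot\OPT$. \qedhere
\end{itemize}
\end{proof}

\section{Discussion}\label{sec:disc}

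Our results separate the two classic rules for fully proportional representation. The Chamberlin--Courant rule can be approximated arbitrarily well, but the Monroe rule cannot. The obstacle is the requirement that every winner take a full share of the voters. When $k/m$ is a small constant, this requirement can force every efficient algorithm to give the average voter a position of about $k/2$, even though each voter could be represented by one of her few favorite candidates. Greedy Monroe already attains this position, up to lower-order terms.

We have not determined the best ratio that holds uniformly over all committee sizes. For randomized algorithms it is at least $\frac45$ and, unless NP\,=\,RP, bounded away from $1$, but our constant $c_0$ is very small. The threshold $k_0$ in Theorem~\ref{thm:45} is also far too large for that algorithm to be practical as stated. Our hardness results apply a fortiori when $k$ need not divide $n$, whereas we have analyzed the algorithms only in the divisible case. It would be interesting to remove this assumption, to derandomize Theorem~\ref{thm:round}, and to find the analogue of the constant $\frac12$ in Corollary~\ref{cor:main} as $\kappa\to1$.

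\end{document}
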